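\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\def\dA{\mathscr A}\def\dB{\mathscr B}\def\dC{\mathscr C}\def\dD{\mathscr D}
\def\dK{\mathscr K}\def\dR{\mathscr R}\def\dS{\mathscr S}
\def\E{\mathcal E}\def\cO{\mathcal O}\def\cT{\mathcal T}
\def\kk{\mathbf k}\def\QQ{\mathbb Q}\def\PP{\mathbb P}
\def\Qb{\overline{\mathbb Q}}
\def\id{\operatorname{id}}
\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}\def\Ext{\operatorname{Ext}}
\def\RHom{\mathbf R\!\operatorname{Hom}}\def\REnd{\mathbf R\!\operatorname{End}}
\def\HH{\operatorname{HH}}\def\Perf{\operatorname{Perf}}\def\Cone{\operatorname{Cone}}
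\def\lEnd{\mathcal E\!\mathit{nd}}
\def\lto{\longrightarrow}

\title[Noncommutative schemes with trivial Hochschild cohomology]
{Gluing of DG categories and noncommutative schemes with trivial Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth and proper DG category over $\QQ$ is the orthogonal to an exceptional collection in a smooth and proper DG category whose Hochschild cohomology is $\QQ$. This gives an analogue of Belyi's theorem: a smooth and proper noncommutative scheme over $\mathbb C$ is defined over a number field if and only if it is a semi-orthogonal summand of one with trivial Hochschild cohomology. As an application, we embed the derived category of an arbitrary smooth projective complex variety $X$ into that of a smooth projective rational variety $V$ with $H^2(V,\cT_V)=0$. If $X$ is defined over a number field, we also obtain $H^1(V,\cT_V)=0$.
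\end{abstract}

\maketitle

\section*{Introduction}

A smooth projective variety can be studied through its DG category of perfect complexes, and arbitrary smooth and proper DG categories can then be regarded as noncommutative schemes. Passing to a semi-orthogonal summand cuts such a scheme down, and gluing enlarges it. It is natural to ask how good an ambient space one can find for a given noncommutative scheme.

Orlov proved that the admissible subcategories of smooth projective varieties are closed under gluing, and asked whether they exhaust all smooth and proper noncommutative schemes \cite[Th.~4.15, Question 4.4]{O2}. Further realizations were constructed in \cite{O3,RS}. For the derived category of a variety, Bondal asked whether the ambient variety can be chosen Fano. This is known, for example, for complete intersections \cite{KKLL}.

A Fano variety $V$ in characteristic $0$ has $H^2(V,\cT_V)=0$, while deformation spaces of general varieties are arbitrarily singular \cite{Va}. So Bondal's question contains a more basic one. Can the obstruction groups of a variety, or of a noncommutative scheme, be removed by enlarging it?

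For a DG category, infinitesimal automorphisms, deformations and obstructions are measured by Hochschild cohomology. Our main result says that over $\QQ$ all of it can be removed. For every smooth and proper noncommutative scheme $\dA$ over $\QQ$, geometric or not, there is a smooth and proper noncommutative scheme
\[
\dD=\langle \dA,E_1,\dots,E_n\rangle
\qquad\text{with}\qquad \HH^*(\dD)=\QQ,
\]
where the $E_i$ are exceptional objects (Theorem \ref{main}). Thus the vanishing of Hochschild cohomology puts no restriction on the summands of a category, apart from the field of definition. This last restriction is necessary, and we obtain a criterion in the spirit of Belyi's theorem \cite{Be}. Over an algebraically closed field $\kk$ of characteristic $0$, a smooth and proper noncommutative scheme is defined over $\Qb$ exactly when it is admissible in one with $\HH^*=\kk$ (Theorem \ref{belyi}).

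The main theorem has consequences for ordinary varieties. Let $X$ be a smooth projective variety over $\kk$ that is defined over a subfield of transcendence degree $m$. We embed $\Perf X$ into $\Perf V$, where $V$ is smooth, projective and rational, $H^2(V,\cT_V)=0$, and $\dim H^1(V,\cT_V)\le m$ (Theorem \ref{host}). We do not settle the questions of Orlov and Bondal. In particular, we do not prove that $H^i(V,\cT_V)$ can be made zero for $i\ge3$, as it would be for a Fano variety.

The effect of a gluing on Hochschild cohomology is described by the exact sequences of Happel \cite{Ha} and Kuznetsov \cite{Ku1,Ku2}. Gluing an exceptional object along $F$ removes the classes that act non-trivially on $F$, but the remaining self-extensions of $F$ produce new classes. The difficulty is to make the two contributions cancel exactly. We achieve this with two ingredients. First, every category over $\QQ$ with a full exceptional collection embeds into one with trivial Hochschild cohomology (Section \ref{posets}). Second, a functor from such a category can have only scalar endomorphisms, and such a functor allows us to discard the unwanted classes one dimension at a time (Section \ref{mainsec}). In Section \ref{geometry} we realize the gluings by projective bundles. This follows the idea of \cite[\S5.2]{O2}, with bundles chosen so that the cohomology of the tangent sheaf stays under control.

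\section{Preliminaries on gluing, twists, and Hochschild cohomology}

\subsection{Noncommutative schemes and functors}

Let $\kk$ be a field. By a \emph{noncommutative scheme} we always mean the DG category of perfect modules over a smooth and proper DG $\kk$-algebra. By a \emph{functor} we mean a quasi-functor. The functors from $\dA$ to $\dB$ form the DG category of perfect bimodules, and each of them has both adjoints \cite{T1,TV}. Cones, pushouts and pullbacks are taken in the homotopy sense. We write $\Hom^*$ and $\End^*$ for the cohomology of $\RHom$ and $\REnd$. These spaces are finite dimensional.

The right adjoint of a functor $\Psi$ is denoted by $\Psi^!$. We often use the isomorphisms
\begin{equation}\label{adj}
\RHom(\Psi M,N)\cong\RHom(M,\Psi^!N),\qquad
\RHom(M\Psi^!,N)\cong\RHom(M,N\Psi).
\end{equation}
For $\Psi\colon\dS\to\dC$ put $P_\Psi=\Psi\Psi^!$, and define the \emph{twist} $T_\Psi$ by the exact triangle
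\[
P_\Psi\xrightarrow{\ \varepsilon_\Psi\ }\id_{\dC}\xrightarrow{\ \tau_\Psi\ }T_\Psi
\xrightarrow{\ \partial_\Psi\ }P_\Psi[1],
\]
where $\varepsilon_\Psi$ is the counit.

The Hochschild cohomology of $\dC$ is $\HH^*(\dC)=\End^*(\id_\dC)$. We call it \emph{trivial} if it is $\kk$, placed in degree $0$. Each functor $\Psi\colon\dS\to\dC$ has a \emph{characteristic map}
\[
\HH^*(\dC)\lto\End^*(\Psi),\qquad z\mapsto z\Psi .
\]
Under the isomorphism $\End^*(\Psi)\cong\Hom^*(P_\Psi,\id_\dC)$ it becomes composition with $\varepsilon_\Psi$. If $\Psi$ is fully faithful, then $\End^*(\Psi)=\HH^*(\dS)$, and we speak of the \emph{restriction map}.

\subsection{Functors on a gluing}

Let $F\colon\dB\to\dA$ be a functor. The \emph{gluing of $\dA$ and $\dB$ along $F$} is their gluing via the bimodule $\RHom(-,F(-))$ in the sense of \cite[\S3.2]{O2}. It is again a noncommutative scheme \cite[\S3.3]{O2}. It has a semi-orthogonal decomposition $\langle\dA,\dB\rangle$, and the two inclusions $a$ and $b$ satisfy $a^!b=F$ and $b^!a=0$. Every semi-orthogonal decomposition of a noncommutative scheme arises in this way \cite[Prop.~3.8]{O2}.

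By the usual description of modules over an upper triangular DG category, a functor $\Phi$ from the gluing to $\dC$ is given by a triple
\[
\Psi=\Phi a\colon\dA\to\dC,\qquad \chi=\Phi b\colon\dB\to\dC,\qquad \theta\colon\Psi F\to\chi .
\]
The product of the arrows $\varepsilon_a$ and $\varepsilon_b$ is a square
\begin{equation}\label{square}
\begin{CD}
aFb^! @>>> bb^!\\
@VVV @VVV\\
aa^! @>>> \id
\end{CD}
\end{equation}
with total cone $T_aT_b$. This cone is zero, because $T_b$ takes values in $\dA$ and $T_a$ vanishes on $\dA$. Hence the square is a pushout. Let $\partial\colon\id\to aFb^![1]$ be its connecting morphism.

\begin{lemma}\label{end}
For $\Phi=(\Psi,\chi,\theta)$ there is an exact triangle
\[
\REnd(\Phi)\lto\REnd(\Psi)\oplus\REnd(\chi)\lto\RHom(\Psi F,\chi),
\]
in which the second map is $(x,y)\mapsto\theta\circ xF-y\circ\theta$.
\end{lemma}

\begin{proof}
Apply $\RHom(\Phi(-),\Phi)$ to \eqref{square} and use \eqref{adj}.
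\end{proof}

Taking $\Phi=\id$ we recover the sequence of \cite{Ha,Ku1}:
\begin{equation}\label{happel}
\cdots\to\HH^j(\langle\dA,\dB\rangle)\to\HH^j(\dA)\oplus\HH^j(\dB)\to\End^j(F)\to\cdots .
\end{equation}

\subsection{Joins of functors}

\begin{definition}
Let $\Psi\colon\dA\to\dC$ and $\chi\colon\dB\to\dC$ be functors. Their \emph{join} $\Psi\star\chi$ is the functor on the gluing of $\dA$ and $\dB$ along $F=\Psi^!\chi$ given by the triple $(\Psi,\chi,\varepsilon_\Psi\chi)$.
\end{definition}

The formula for the twist in the next lemma is familiar from the theory of spherical functors \cite{AA,HLS,Ba}.

\begin{lemma}\label{join}
Let $\Phi=\Psi\star\chi$.
\begin{enumerate}
\item[1)] For functors $M$ to $\dA$ and $N$ to $\dB$ with a common source, $\Phi$ induces an isomorphism $\RHom(aM,bN)\cong\RHom(\Psi M,\chi N)$.
\item[2)] There is an isomorphism $T_\Phi\cong T_\Psi T_\chi$ under which $\tau_\Phi=(\tau_\Psi T_\chi)\circ\tau_\chi$.
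\item[3)] Under this isomorphism the composition
\[
T_\Phi\xrightarrow{\ \partial_\Phi\ }P_\Phi[1]\xrightarrow{\ \Phi\partial\Phi^!\ }P_\Psi P_\chi[2]
\]
equals $\pm(P_\Psi\partial_\chi)\circ(\partial_\Psi T_\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides in 1) are $\RHom(M,\Psi^!\chi N)$.

Apply $\Phi(-)\Phi^!$ to \eqref{square}. We get a pushout square with vertices $P_\Psi P_\chi$, $P_\chi$, $P_\Psi$, $P_\Phi$. Insert the unit $\id\to\Phi^!\Phi$ between the two factors of \eqref{square}, and then apply $\varepsilon_\Phi$ at the target of each factor. This maps our pushout square to the product of the arrows $\varepsilon_\Psi$ and $\varepsilon_\chi$. By the triangle identities, the map is the identity on the first three vertices and is $\varepsilon_\Phi$ on the last one. So $T_\Phi$ is the total cone of the product of $\varepsilon_\Psi$ and $\varepsilon_\chi$, which is $T_\Psi T_\chi$. The morphisms in 2) and 3) are the canonical maps from the last vertex to the total cone and from the total cone to the double shift of the first vertex.
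\end{proof}

\begin{lemma}\label{split}
For every noncommutative scheme $\dA$ there is a functor $\Psi\colon\dS\to\dA$ such that $\dS$ has a full exceptional collection and $\tau_\Psi=0$.
\end{lemma}

\begin{proof}
Let $\gamma\colon\Perf\kk\to\dA$ send $\kk$ to a classical generator. Let $\Psi$ be an iterated join of $n$ copies of $\gamma$. Its source has a full exceptional collection. By Lemma \ref{join}, $\tau_\Psi$ is the composition $\id\to T_\gamma\to\dots\to T_\gamma^n$ of the morphisms $\tau_\gamma T_\gamma^j$. Since $\gamma^!\tau_\gamma=0$, each of them induces zero on $\Hom^*(P_\gamma,-)$. Now $P_\gamma$ is the free bimodule. By smoothness, $\id$ lies in $\langle P_\gamma\rangle_n$ for some $n$. For this $n$ the ghost lemma \cite[Lemma 4.11]{Ro} shows that $\tau_\Psi$ induces zero on $\Hom^*(\id,-)$. Hence $\tau_\Psi=0$.
\end{proof}

\section{Exceptional collections and finite posets}\label{posets}

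In this section $\kk=\QQ$. This is the only place where the base field enters the proof of the main theorem.

For a finite poset $I$, let $\dD(I)$ be the category of perfect complexes of covariant functors from $I$ to vector spaces. The projective objects $\mathsf P_x$, where $\mathsf P_x(y)=\QQ$ for $y\ge x$ and $\mathsf P_x(y)=0$ otherwise, form a full exceptional collection. We have $\RHom(\mathsf P_x,F)=F(x)$. An inclusion of a full subposet induces a fully faithful functor by left Kan extension.

\begin{lemma}\label{spaces}
Let $F\in\dD(I)$. There are a finite simplicial complex $K$ with a vertex $o$ and subcomplexes $K_x\ni o$, with $K_x\subset K_y$ for $x\le y$, such that the diagram of reduced chain complexes $x\mapsto\widetilde C_*(K_x;\QQ)$ is quasi-isomorphic to a shift of $F$.
\end{lemma}

\begin{proof}
The object $0$ is realized by a point, and every object is obtained from it by finitely many steps $F\mapsto\Cone(\mathsf P_x[j]\to F)$. Suppose that $F[s]$ is realized. Suspending all the complexes, we can make $s$ as large as we like. A morphism $\mathsf P_x[j]\to F$ is a class in $\widetilde H_{j+s}(K_x;\QQ)$. By Serre's theorem \cite{Se}, rational stable homotopy coincides with reduced rational homology. So, for large $s$, a non-zero multiple of this class is represented by a simplicial map from a triangulated sphere to $K_x$. Attach its simplicial mapping cone to $K$ and to all $K_y$ with $y\ge x$. Multiplying a morphism by a non-zero scalar does not change its cone, so the new diagram realizes the required object.
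\end{proof}

\begin{proposition}\label{cube}
Every noncommutative scheme $\dS$ over $\QQ$ with a full exceptional collection has a fully faithful functor to a noncommutative scheme $\dR$ with a full exceptional collection and trivial Hochschild cohomology.
\end{proposition}

\begin{proof}
We first embed $\dS$ into some $\dD(I)$. By induction on the length of the collection and \cite[Prop.~3.11]{O2}, it suffices to treat the gluing of $\dD(I)$ and $\Perf\QQ$ along an object $F$. Shifting $F$ does not change this gluing.

Take $K$ as in Lemma \ref{spaces} and embed it into a simplex $\Sigma$ of positive dimension. Let $B$ be the poset of non-empty faces of $\Sigma$. Order $I'=B\sqcup I$ by keeping the given orders and declaring $\sigma<x$ when $\sigma\in K_x$. Then $\dD(I')=\langle\dD(I),\dD(B)\rangle$, and the gluing functor sends $N\in\dD(B)$ to the diagram
\[
x\longmapsto\operatorname*{hocolim}_{\sigma\in K_x}N(\sigma).
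\]
Let $N$ be the quotient of the constant functor $\QQ$ by $\mathsf P_o$. This is the indecomposable injective object attached to the facet opposite to $o$, so it is exceptional. Its image is the diagram of chains of the barycentric subdivisions of the $K_x$, taken modulo $o$. This diagram is a shift of $F$. Hence $\langle\dD(I),N\rangle\subset\dD(I')$ is the required gluing.

Finally, add a greatest element to the poset. The Hochschild cohomology of an incidence algebra is the cohomology of the nerve \cite{GS}, and the nerve is now contractible.
\end{proof}

\begin{corollary}\label{source}
Let $\Psi\colon\dS\to\dC$ be a functor, where $\dS$ has a full exceptional collection. There is a functor $\Psi'\colon\dR\to\dC$, with $\dR$ as in Proposition \ref{cube}, such that $P_{\Psi'}\cong P_\Psi$ compatibly with the counits.
\end{corollary}

\begin{proof}
Let $e\colon\dS\to\dR$ be the embedding, let $e^*$ be its left adjoint, and put $\Psi'=\Psi e^*$. Then $P_{\Psi'}=\Psi e^*e\Psi^!\cong P_\Psi$.
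\end{proof}

\section{Noncommutative schemes with trivial Hochschild cohomology}\label{mainsec}

\subsection{Removing endomorphisms of a functor}

In view of \eqref{happel} and Corollary \ref{source}, we look for a functor whose source has a full exceptional collection and whose characteristic map is an isomorphism. Lemma \ref{split} gives injectivity. The next proposition removes the cokernel. Condition (b) says that one more gluing detects all superfluous endomorphisms. Condition (c) allows us to cancel the new endomorphisms that this gluing would create.

\begin{proposition}\label{cancel}
Let $\Phi\colon\dS\to\dC$ and $v\colon\dR\to\dS$ be functors, and put $\iota=\Phi v$. Suppose that $\End^*(\iota)=\kk$ and that
\begin{enumerate}
\item[(a)] $\tau_\Phi=0$;
\item[(b)] the map $\Hom^*(T_\Phi,\id)\to\Hom^*(T_\Phi\iota,\iota)$ is injective;
\item[(c)] the composition
\[
\Hom^*(\Phi^!\iota,v)\xrightarrow{\ \Phi\ }\Hom^*(P_\Phi\iota,\iota)
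\xrightarrow{\ \partial_\Phi^*\ }\Hom^*(T_\Phi\iota[-1],\iota)
\]
is surjective.
\end{enumerate}
Then $\Phi$ extends to a functor $\Psi$ on a gluing of $\dS$ and $\dR$ such that the characteristic map $\HH^*(\dC)\to\End^*(\Psi)$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $G=\Phi^!\iota$ and $H=\Hom^*(\Phi G,\iota)$, and let $e=\varepsilon_\Phi\iota\in H$. Consider the map
\[
\delta\colon\End^*(\Phi)\oplus\End^*(\iota)\lto H,\qquad (x,y)\mapsto e\circ xG-y\circ e .
\]
By (a) we have $P_\Phi\cong\id\oplus T_\Phi[-1]$. Therefore
\begin{align*}
\End^*(\Phi)&=\HH^*(\dC)\oplus\Hom^*(T_\Phi[-1],\id),\\
H&=\End^*(\iota)\oplus\Hom^*(T_\Phi\iota[-1],\iota).
\end{align*}
In these terms $\delta((z,x'),y)=(z\iota-y,\ x'\iota)$. By (b), the map $z\mapsto(z\Phi,z\iota)$ is an isomorphism from $\HH^*(\dC)$ onto $\ker\delta$.

The image of $\delta$ contains the summand $\End^*(\iota)$. Hence, by (c), there is a graded subspace $W\subset\Hom^*(G,v)$ which $\Phi$ maps isomorphically onto a complement of $\operatorname{im}\delta$ in $H$. Define $F\colon\dR\to\dS$ by the exact triangle
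\[
F\lto G\lto W^\vee\otimes v,
\]
where the second map is the coevaluation. Let $\theta$ be the composition $\Phi F\to\Phi G\xrightarrow{e}\iota$. Let $\Psi$ be the functor $(\Phi,\iota,\theta)$ on the gluing along $F$.

Since $\End^*(\iota)=\kk$, we have $\Hom^*(W^\vee\otimes\iota,\iota)=W$, and this space injects into $H$. It follows that $\Hom^*(\Phi F,\iota)=H/W$. On cohomology, the second map of Lemma \ref{end} is the composition of $\delta$ with the projection $H\to H/W$. By the choice of $W$, it is surjective with kernel $\ker\delta$. Thus $\End^*(\Psi)=\ker\delta$, as required.
\end{proof}

The hypotheses can be met after one preliminary gluing.

\begin{proposition}\label{prepare}
Let $\varphi\colon\dR\to\dA$ be a functor with $\tau_\varphi=0$, where $\dR$ has trivial Hochschild cohomology. Let $\dC$ be the gluing of $\dA$ and $\dR$ along $\varphi$, with inclusions $i$ and $\iota$. Put
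\[
\psi=i\varphi\colon\dR\to\dC,\qquad \chi=(\iota,\psi)\colon\dR\times\dR\to\dC,\qquad \Phi=\psi\star\chi .
\]
Let $v$ be the inclusion of the first factor of $\dR\times\dR$ into the source of $\Phi$. Then $\Phi$ and $v$ satisfy the hypotheses of Proposition \ref{cancel}.
\end{proposition}

\begin{proof}
We have $\Phi v=\iota$ and $\End^*(\iota)=\HH^*(\dR)=\kk$. Write $P_\varphi=\id\oplus Q$, so that $\varepsilon_\varphi$ is the first projection and $T_\varphi=Q[1]$.

Let us compute $T_\Phi$. Since $P_\chi=P_\iota\oplus P_\psi$, the twist $T_\chi$ is the cone of the composition $P_\psi\to\id\to T_\iota$. The functors $P_\psi=iP_\varphi i^!$ and $T_\iota$ take values in $\dA$. After applying $i^!$, this composition becomes
\[
i^!\oplus Qi^!\lto i^!\lto i^!T_\iota=\Cone(\varphi\iota^!\to i^!).
\]
Hence $T_\chi\cong i(\varphi\iota^!\oplus Qi^!)[1]$. Furthermore, $T_\psi i=iT_\varphi$ and $\tau_\psi i=i\tau_\varphi=0$. By Lemma \ref{join} we obtain
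\begin{equation}\label{twist}
T_\Phi\cong\bigl(iQ\varphi\iota^!\oplus iQ^2i^!\bigr)[2]
\qquad\text{and}\qquad \tau_\psi T_\chi=0 .
\end{equation}
The second equality gives (a).

To prove (b), we treat the two summands in \eqref{twist} separately. For a functor of the form $M\iota^!$, both $\Hom^*(M\iota^!,\id)$ and $\Hom^*(M\iota^!\iota,\iota)$ equal $\Hom^*(M,\iota)$, and the map in question is an isomorphism. For a functor of the form $iMi^!$, the isomorphisms \eqref{adj} and $i^!\iota=\varphi$ give
\begin{align*}
\Hom^*(iMi^!,\id_\dC)&=\Hom^*(M,\id_\dA),\\
\Hom^*(iMi^!\iota,\iota)&=\Hom^*(M\varphi,\varphi)=\Hom^*(MP_\varphi,\id_\dA).
\end{align*}
The map between these spaces is induced by the split epimorphism $M\varepsilon_\varphi$, so it is injective.

It remains to prove (c). Let $a$ and $b$ be the inclusions of $\dR$ and $\dR\times\dR$ into the source of $\Phi$. The connecting morphism of \eqref{square} gives a morphism
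\[
\partial\Phi^!\iota\colon\ \Phi^!\iota\lto aM,\qquad\text{where}\quad M=\psi^!P_\chi\iota[1].
\]
Since $v$ factors through $b$, part 1) of Lemma \ref{join} shows that $\Phi$ maps $\Hom^*(aM,v)$ isomorphically onto $\Hom^*(P_\psi P_\chi\iota[1],\iota)$. By part 3) of the same lemma, it is therefore enough to check that
\[
T_\psi T_\chi\iota\xrightarrow{\ \partial_\psi T_\chi\iota\ }P_\psi T_\chi\iota[1]
\xrightarrow{\ P_\psi\partial_\chi\iota\ }P_\psi P_\chi\iota[2]
\]
is a split monomorphism. The first arrow is one because $\tau_\psi T_\chi=0$. The second is one because $P_\chi\iota\to\iota$ is an isomorphism on the summand $P_\iota\iota$, so that $\tau_\chi\iota=0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\dA$ be a smooth and proper noncommutative scheme over $\QQ$. There is a smooth and proper noncommutative scheme $\dD$ over $\QQ$ with a semi-orthogonal decomposition
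\[
\dD=\langle\dA,E_1,\dots,E_n\rangle,
\]
where the objects $E_j$ are exceptional, such that $\HH^0(\dD)=\QQ$ and $\HH^j(\dD)=0$ for all $j\ne0$.
\end{theorem}

\begin{proof}
By Lemma \ref{split} and Corollary \ref{source}, there is a functor $\varphi\colon\dR\to\dA$ with $\tau_\varphi=0$, where $\dR$ has a full exceptional collection and trivial Hochschild cohomology. Let $\dC=\langle\dA,\dR\rangle$ be the gluing along $\varphi$. Propositions \ref{prepare} and \ref{cancel} provide a functor to $\dC$ whose characteristic map is an isomorphism. Its source is glued from four copies of $\dR$, so it has a full exceptional collection.

The characteristic map depends only on the counit. So Corollary \ref{source} gives a functor $\Psi'\colon\dR'\to\dC$ with the same property, where $\dR'$ has a full exceptional collection and trivial Hochschild cohomology. Let $\dD=\langle\dA,\dR,\dR'\rangle$ be the gluing along $\Psi'$. In the sequence \eqref{happel} the map $\HH^*(\dC)\to\End^*(\Psi')$ is an isomorphism. Therefore $\HH^*(\dD)\cong\HH^*(\dR')=\QQ$.
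\end{proof}

\begin{remark}
If $\dA$ is geometric, then so is $\dD$, by \cite[Th.~4.15]{O2}. Every additive invariant of $\dD$ is that of $\dA$ plus $n$ copies of that of a point. In particular, $\dD$ and $\dA$ have the same Hochschild homology in all non-zero degrees.
\end{remark}

\subsection{Fields of definition}

\begin{theorem}\label{belyi}
Let $\dA$ be a smooth and proper noncommutative scheme over an algebraically closed field $\kk$ of characteristic $0$. The following conditions are equivalent:
\begin{enumerate}
\item $\dA$ is defined over $\Qb$;
\item $\dA$ is admissible in a noncommutative scheme $\dD$ with $\HH^*(\dD)=\kk$;
\item $\dA$ is admissible in a noncommutative scheme $\dD$ with $\HH^2(\dD)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use To\"en's theorem that a smooth and proper DG algebra over a filtered colimit of commutative rings descends to one of these rings \cite{T2}.

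(1)$\Rightarrow$(2). The category $\dA$ has a model $\dA_0$ over a number field. Regarded as a $\QQ$-linear category, $\dA_0$ is smooth and proper, and $\dA$ is a direct factor of $\dA_0\otimes_\QQ\kk$. Apply Theorem \ref{main} to $\dA_0$ and extend scalars.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). This is a standard rigidity argument (compare \cite{AT,KO}). Spread $\dD$ out to a smooth and proper family $\dD_S$ over $S=\operatorname{Spec}R$, where $R\subset\kk$ is a finitely generated $\Qb$-algebra. Choose a closed point $s$ with $\HH^2(\dD_s)=0$. The identity functor of $\dD_s$ is an object of the fibre at $s$ of the family $\dD_s^{\circ}\otimes\dD_S$. Its group $\Ext^2$ vanishes, so it lifts to all infinitesimal neighbourhoods of $s$. The moduli stack of objects is locally geometric and locally of finite presentation \cite{TV}. Hence, by Artin approximation, the object extends to an \'etale neighbourhood of $s$. After shrinking the neighbourhood, the extension is an equivalence. As $\kk$ is algebraically closed, we conclude that $\dD\cong\dD_s\otimes\kk$.

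Now let $G$ and $G'$ be generators of $\dA$ and $\dA^\perp$. After enlarging $R$, they extend to objects of $\dD_s\otimes R$ that together generate it and satisfy $\RHom(G,G')=0$. The perfect complex on $S\times S$ with fibres $\RHom(G_t,G'_u)$ vanishes on the diagonal, and hence near it. So, for a closed point $t$,
\[
\RHom(G_t\otimes\kk,\,G')=0=\RHom(G,\,G'_t\otimes\kk).
\]
The first equality says that $G_t\otimes\kk$ lies in $\dA$, and the second says that it generates $\dA$.
\end{proof}

\section{Application to smooth projective varieties}\label{geometry}

In the first two subsections $Y$ is a smooth projective variety over a field $\kk$ of characteristic $0$ such that $\cO_Y$ is exceptional. Then all line bundles on $Y$ are exceptional, and the same holds on projective bundles over $Y$. All functors are derived.

\subsection{Perfect complexes as direct images of vector bundles}

\begin{lemma}\label{bundle}
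Let $F\in\Perf Y$. For some $s$ there is a vector bundle $\E$ of rank at least $2$ on $Y\times(\PP^1)^s$ with the following properties. Its direct image $q_*\E$ on $Y$ is a shift of $F$, and the map
\[
q_*\colon\Ext^j(\E,\E)\lto\Ext^j(F,F)
\]
is surjective for $j=0$ and bijective for $j\ge1$.
\end{lemma}

\begin{proof}
If $F=0$, take $\E=\cO_Y\boxtimes\cO(-1)^{\oplus2}$. Otherwise shift $F$ so that it has Tor-amplitude in $[-r,0]$. Let $q\colon Y\times\PP^1\to Y$ be the projection, and put $L=\cO_Y(-d)\boxtimes\cO(-1)$ with $d\gg0$. Then $\RHom(L,q^*F)$ has no cohomology in positive degrees. Let $U$ be its cohomology in degree $0$. The evaluation $U\otimes L\to q^*F$ is surjective on the zeroth cohomology sheaf. Define $F'$ by the exact triangle
\[
F'\lto U\otimes L\lto q^*F .
\]
Then $q_*F'=F[-1]$, and $F'$ has Tor-amplitude in $[\min(1-r,0),0]$.

Since $\RHom(q^*F,L)=0$, the complex $\REnd(F')$ is the pullback of $\End(U)$ and $\REnd(F)$ over $U^\vee\otimes\RHom(L,q^*F)$. The space $\End(U)$ maps isomorphically onto the degree $0$ cohomology of the last complex. So the cone of $q_*\colon\REnd(F')\to\REnd(F)$ lies in degrees $\le-1$. Hence $q_*$ is surjective on $\Ext^0$ and bijective on $\Ext^j$ for $j\ge1$.

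After $r$ such steps we reach a vector bundle. Further steps make its rank as large as we wish.
\end{proof}

\subsection{Projective bundles and tangent cohomology}

Recall the Hochschild--Kostant--Rosenberg isomorphism
\[
\HH^n(\Perf Y)\cong\bigoplus_{j+l=n}H^j(Y,\Lambda^l\cT_Y).
\]
On the summands with $l=1$ it is given by contraction with the universal Atiyah class \cite{Ca,BF}. For an admissible subcategory $\dC\subset\Perf Y$, we compose the inclusion of these summands with the restriction map and obtain
\[
\kappa^j\colon H^j(Y,\cT_Y)\lto\HH^{j+1}(\dC).
\]

\begin{definition}
The pair $(Y,\dC)$ is \emph{tight} if $\kappa^0$ is surjective, $\kappa^1$ is bijective, and $\kappa^2$ is injective.
\end{definition}

For an object $F$, let $\Ext^*(F,F)_0$ denote the cohomology of $\Cone(\kk\to\REnd F)$. Let $\E$ be a vector bundle of rank at least $2$ on $Y$, and let $p\colon Y'\to Y$ be its projectivization, normalized by $p_*\cO(1)=\E$. Let $F\in\dC$ be the image of $\E$ under the right adjoint to the inclusion of $\dC$. Then
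\[
\dC'=\langle p^*\dC,\cO(1)\rangle\subset\Perf Y'
\]
is the gluing of $\dC$ and $\Perf\kk$ along $F$.

\begin{lemma}\label{ladder}
The following diagram has exact rows and commutes up to sign:
{\small
\[
\minCDarrowwidth12pt
\begin{CD}
H^{j-1}(\cT_Y) @>>> \Ext^j(\E,\E)_0 @>>> H^j(\cT_{Y'}) @>>> H^j(\cT_Y) @>>> \Ext^{j+1}(\E,\E)_0\\
@V{\kappa}VV @VVV @V{\kappa}VV @V{\kappa}VV @VVV\\
\HH^j(\dC) @>>> \Ext^j(F,F)_0 @>>> \HH^{j+1}(\dC') @>>> \HH^{j+1}(\dC) @>>> \Ext^{j+1}(F,F)_0 .
\end{CD}
\]}
\end{lemma}

\begin{proof}
The lower row is \eqref{happel}. The upper row comes from the sequence
\[
0\lto\lEnd(\E)/\cO_Y\lto p_*\cT_{Y'}\lto\cT_Y\lto0,
\]
which is the Atiyah sequence of $\E$ modulo scalars. Its connecting map is contraction with the Atiyah class of $\E$, that is, the action of the corresponding Hochschild class on $\E$. Hochschild classes commute with the counit $F\to\E$, so the two outer squares commute. The third square commutes because the Atiyah class is compatible with pullback.

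For the second square we work over $Y$. The $Y$-linear subcategory
\[
\dK=\langle p^*\Perf Y,\ p^*\Perf Y\otimes\cO(1)\rangle
\]
is the gluing of two copies of $\Perf Y$ along $(-)\otimes\E$. The proof of Lemma \ref{end} applies to $Y$-linear functors. It shows that the sheaf of $Y$-linear Hochschild cochains of $\dK$ is the complex
\[
\mathcal H=[\,\cO_Y\oplus\cO_Y\to\lEnd(\E)\,],
\]
placed in degrees $0$ and $1$. The relative Atiyah class gives a morphism $p_*\cT_{Y'/Y}[-1]\to\mathcal H$. On first cohomology sheaves it is an endomorphism of the bundle $\lEnd(\E)/\cO_Y$, which can be computed on fibres. There it sends a vector field on a projective space to the outer derivation that it induces on $\End(\cO\oplus\cO(1))$. So it is the identity up to sign.

As $\cO_Y$ is exceptional, $H^{j+1}(Y,\mathcal H)=\Ext^j(\E,\E)_0$ for $j\ge0$. Thus, for $\xi\in H^j(\cT_{Y'/Y})=\Ext^j(\E,\E)_0$, the class $\kappa(\xi)\in\HH^{j+1}(\dK)$ is the image of $\pm\,\id\otimes\xi\in\End^j((-)\otimes\E)$ under the connecting map of \eqref{happel}. This connecting map is compatible with passing to subcategories of the two summands. Restricting to $\dC'\subset\dK$ gives the claim.
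\end{proof}

\begin{proposition}\label{step}
Let $(Y,\dC)$ be tight, and let $\dC'$ be the gluing of $\dC$ and $\Perf\kk$ along any object $F\in\dC$. Then there are an iterated projective bundle $Y'$ over $Y$ and an embedding $\dC'\subset\Perf Y'$ such that $(Y',\dC')$ is tight.
\end{proposition}

\begin{proof}
Take $\E$ as in Lemma \ref{bundle}. The pair $(Y\times(\PP^1)^s,q^*\dC)$ is tight, since the new factors only add a summand to $H^0(\cT)$. Let $Y'$ be the projectivization of $\E$ and apply Lemma \ref{ladder}. The maps $\Ext^j(\E,\E)_0\to\Ext^j(F,F)_0$ are surjective for $j=0$ and bijective for $j\ge1$. By the four lemma, the middle vertical arrow is surjective for $j=0,1$ and injective for $j=1,2$.
\end{proof}

\subsection{Realizations without obstructions}

\begin{theorem}\label{tower}
Let $Y_0$ be a smooth projective variety over $\QQ$ such that $\cO_{Y_0}$ is exceptional and $H^0(Y_0,\Lambda^2\cT_{Y_0})=0$. Then there is an iterated projective bundle $Y$ over $Y_0$ with
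\[
H^1(Y,\cT_Y)=H^2(Y,\cT_Y)=0 .
\]
\end{theorem}

\begin{proof}
By the Hochschild--Kostant--Rosenberg isomorphism, the pair $(Y_0,\Perf Y_0)$ is tight. Let $\dD=\langle\Perf Y_0,E_1,\dots,E_n\rangle$ be as in Theorem \ref{main}. Applying Proposition \ref{step} $n$ times, we obtain a tight pair $(Y,\dD)$. Then $H^1(Y,\cT_Y)\cong\HH^2(\dD)=0$ and $H^2(Y,\cT_Y)\subset\HH^3(\dD)=0$.
\end{proof}

\begin{theorem}\label{host}
Let $X$ be a smooth projective variety over an algebraically closed field $\kk$ of characteristic $0$, defined over a finitely generated subfield of transcendence degree $m$. Then $\Perf X$ is an admissible subcategory of $\Perf V$ for a smooth projective rational variety $V$ with
\[
H^2(V,\cT_V)=0\qquad\text{and}\qquad\dim H^1(V,\cT_V)\le m .
\]
In particular, every geometric noncommutative scheme over $\kk$ is admissible in the derived category of a smooth projective variety with $H^2(\cT)=0$.
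\end{theorem}

\begin{proof}
The field of definition is finite over a field $\QQ(t_1,\dots,t_m)$. By resolution of singularities, the model of $X$ is the generic fibre of a morphism $Z\to\PP^m$ of smooth projective $\QQ$-schemes. Thus $X$ is a connected component of the fibre $Z_t$ over the point $t=(t_1,\dots,t_m)\in\PP^m(\kk)$.

Embed $Z$ into $\PP^N\times\PP^m$ over $\PP^m$ with codimension at least $2$, and blow it up. A bivector field that lifts to the blowup of a point must vanish at that point, because the blowup map has rank $1$ along the exceptional divisor. Rational points are dense in our variety. Blowing up finitely many of them, we therefore obtain a rational variety $Y_0$ that satisfies the hypotheses of Theorem \ref{tower}. Let $Y\to Y_0$ be the resulting iterated projective bundle. If $m=0$, then $V=Y_\kk$ has the required properties, by the formulas for projective bundles and blowups \cite{O1}.

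Suppose that $m>0$. The fibre $Y_t$ of $Y_\kk\to\PP^m$ is an iterated projective bundle over the blowup of $\PP^N$ along $Z_t$. So it is smooth, its structure sheaf is exceptional, and $\Perf X\subset\Perf Y_t$. Let $\sigma\colon V\to Y_\kk\times\PP^1$ be the blowup of $Y_t\times\{0\}$. Then $V$ is rational and $\Perf Y_t\subset\Perf V$. There is a standard exact triangle
\[
\sigma_*\cT_V\lto\cT_{Y_\kk\times\PP^1}\lto\mathcal N,
\]
where the normal bundle $\mathcal N$ of the centre is trivial of rank $m+1$. The middle term has no cohomology in degrees $1$ and $2$, and $\mathcal N$ has no higher cohomology. Hence $H^2(V,\cT_V)=0$, and $H^1(V,\cT_V)$ is the cokernel of the map from $H^0(\cT_{Y_\kk\times\PP^1})$ to $H^0(\mathcal N)=\kk^{m+1}$. The vector fields on $\PP^1$ have non-zero image, so this cokernel has dimension at most $m$.
\end{proof}

\begin{thebibliography}{KKLL}

\bibitem[AA]{AA} N.~Addington, P.~Aspinwall, \emph{Categories of massless D-branes and del Pezzo surfaces}, J. High Energy Phys. 2013, no.~7, 176.

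\bibitem[AT]{AT} M.~Anel, B.~To\"en, \emph{D\'enombrabilit\'e des classes d'\'equivalences d\'eriv\'ees de vari\'et\'es alg\'ebriques}, J. Algebraic Geom. 18 (2009), 257--277.

\bibitem[Ba]{Ba} F.~Barbacovi, \emph{On the composition of two spherical twists}, arXiv:2006.06016.

\bibitem[Be]{Be} G.~Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 267--276.

\bibitem[BF]{BF} R.-O.~Buchweitz, H.~Flenner, \emph{The global decomposition theorem for Hochschild (co-)homology of singular spaces via the Atiyah--Chern character}, Adv. Math. 217 (2008), 243--281.

\bibitem[Ca]{Ca} A.~C\u ald\u araru, \emph{The Mukai pairing, II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. 194 (2005), 34--66.

\bibitem[GS]{GS} M.~Gerstenhaber, S.~Schack, \emph{Simplicial cohomology is Hochschild cohomology}, J. Pure Appl. Algebra 30 (1983), 143--156.

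\bibitem[HLS]{HLS} D.~Halpern-Leistner, I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. 303 (2016), 1264--1299.

\bibitem[Ha]{Ha} D.~Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. 1404, Springer, 1989, 108--126.

\bibitem[KO]{KO} K.~Kawatani, S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem[KKLL]{KKLL} Y.-H.~Kiem, I.-K.~Kim, H.~Lee, K.-S.~Lee, \emph{All complete intersection varieties are Fano visitors}, Adv. Math. 311 (2017), 649--661.

\bibitem[Ku1]{Ku1} A.~Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem[Ku2]{Ku2} A.~Kuznetsov, \emph{Height of exceptional collections and Hochschild cohomology of quasiphantom categories}, J. Reine Angew. Math. 708 (2015), 213--243.

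\bibitem[O1]{O1} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992), 852--862.

\bibitem[O2]{O2} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016), 59--105.

\bibitem[O3]{O3} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. 366 (2020), 107096.

\bibitem[RS]{RS} T.~Raedschelders, G.~Stevenson, \emph{Proper connective differential graded algebras and their geometric realizations}, arXiv:1903.02849.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953), 258--294.

\bibitem[T1]{T1} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007), 615--667.

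\bibitem[T2]{T2} B.~To\"en, \emph{Anneaux de d\'efinition des dg-alg\`ebres propres et lisses}, Bull. Lond. Math. Soc. 40 (2008), 642--650.

\bibitem[TV]{TV} B.~To\"en, M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 387--444.

\bibitem[Va]{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\end{thebibliography}

\end{document}
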